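\documentclass{amsproc}

\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\geh}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ot}{\otimes}
\newcommand{\et}[1]{\tilde{e}_{#1}}
\newcommand{\ft}[1]{\tilde{f}_{#1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\vs}{\varsigma}
\newcommand{\load}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title[A short proof of the scattering rule]
{A short proof of the scattering rule\\ in soliton cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hatayama, Kuniba, Okado, Takagi and Yamada proved that two solitons of the
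cellular automaton associated with
$\geh_n=A^{(2)}_{2n-1}$, $A^{(2)}_{2n}$, $B^{(1)}_n$, $C^{(1)}_n$,
$D^{(1)}_n$ or $D^{(2)}_{n+1}$ scatter according to the combinatorial $R$
of $\geh_{n-1}$, phase shift included. We give a short proof of this
theorem. The Kashiwara operator $\ft{0}$ of $\geh_n$, conjugated by one or
two simple reflections, commutes with the time evolutions and acts on
solitons as the operator $\ft{0}$ of $\geh_{n-1}$. Connectedness of the
crystal graph then reduces the theorem to the box-ball system with one kind
of ball.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The box-ball system \cite{TS} is a solvable vertex model at $q=0$, and its
time evolution is a composition of isomorphisms of crystals. In this form
it was extended in \cite{HKT1} to the non-exceptional affine algebras
$\geh_n$. The solitons of the resulting automata are labeled by crystals of
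$\geh_{n-1}$. When two of them collide, their labels change by the
combinatorial $R$ of $\geh_{n-1}$, and their positions are shifted by its
energy function. This was proved for $A^{(1)}_n$ in \cite{FOY}, for
$C^{(1)}_n$ without the phase shift in \cite{HKT1}, and in full for the
six series other than $A^{(1)}_n$ in \cite[Theorem 2.7]{HKOTY}.

The proof in \cite{HKOTY} uses the classical Kashiwara operators of
$\geh_{n-1}$ to pass to highest weight elements. There $R$ is known
explicitly \cite{HKOT1,HKOT2}, and it is shown case by case to commute with
an auxiliary transfer matrix $T_\natural$. Two of the series need a further
embedding into $C^{(1)}_n$. Liu and Scrimshaw \cite{LS} later gave a
uniform proof for a wider class of automata. It rests on the bijection
between states and rigged configurations, and on the theorem that this
bijection turns $R$ into the identity.

Here we prove the result ({\sc Theorem} \ref{th:main}) directly from the
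tensor product rule. The point is that the remaining Kashiwara operators
$\et{0},\ft{0}$ of $\geh_{n-1}$ are also symmetries of the automaton.
Thus the scattering is a morphism of affine crystals, and such a morphism
is determined by one value on each connected component.

Several ingredients have appeared before. The invariance under the
classical operators is the one used in \cite{FOY,HKT1,HKOTY}. Weyl group
operators that change the vacuum were used in \cite{HKT2} to factorize the
time evolution, and they occur as symmetries of the periodic box-ball
system in \cite{KTT}. The plan of reducing a soliton dynamics to its
simplest states by an affine crystal symmetry is followed in
\cite{IMS,IMSS} for the skew RSK dynamics. What we add is the realization
of $\ft{0}$ of $\geh_{n-1}$ inside the $\geh_n$ automaton
({\sc Lemmas} \ref{lem:sym} and \ref{lem:key}).

\subsection{\mathversion{bold}$A^{(1)}_n$ case}\label{subsec:A}

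The idea is easiest to see for $A^{(1)}_n$ $(n\ge2)$. The letters are
$1,\dots,n+1$, the vacuum is $1$, and $\ft{0}$ changes $n+1$ into $1$. The
soliton with label $b=(x_1,\dots,x_n)$ is the word
$(n+1)^{x_n}\cdots3^{x_2}2^{x_1}$. The time evolution sends a carrier
filled with $1$'s through the state. It does not commute with $\ft{0}$,
because the carrier and the vacuum take part in the tensor product rule for
the color $0$.

Now apply $\ft{1}$ as many times as possible. The carrier and the vacuum
are then filled with $2$'s, which the color $0$ ignores. The soliton
becomes
\[
1^A\,(n+1)^{x_n}\cdots3^{x_2}\,2^{x_1}\,1^C\ \longmapsto\
2^{A-x_1}\,1^{x_1}\,(n+1)^{x_n}\cdots3^{x_2}\,2^{x_1+C}.
\]
On the right side $\ft{0}$ changes the first $n+1$ into $1$. The result is
the same expression with $(x_1,x_n,A,C)$ replaced by
$(x_1+1,x_n-1,A+1,C-1)$. So, on returning to the original vacuum, we find
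that the label has become $\ft{0}b$ for $A^{(1)}_{n-1}$ and that the
soliton has moved one site to the right. This is exactly the rule
$\ft{0}(z^db)=z^{d-1}\ft{0}b$ of the affinization.

\subsection{Plan of the paper}

From now on $\geh=\geh_n$ is one of the following algebras, grouped as in
\cite{HKOTY}. The table also fixes two integers $\vs$ and $h$.
\[
\begin{array}{l|l|c|c}
 &\geh&\vs&h\\ \hline
\text{Type I}&A^{(2)}_{2n-1}\ (n\ge3),\ B^{(1)}_n\ (n\ge3),\
 D^{(1)}_n\ (n\ge4)\rule{0pt}{12pt}&1&2\\[2pt]
\text{Type II}&C^{(1)}_n\ (n\ge2)&1&1\\[2pt]
\text{Type III}&A^{(2)}_{2n}\ (n\ge2),\ D^{(2)}_{n+1}\ (n\ge2)&2&1
\end{array}
\]
The crystals of $\geh_n$ are written $B_l$, and those of $\geh_{n-1}$ are
written $B'_l$. In both, $u_l=(l,0,\dots,0)$. Elements of $B_1^{\ot N}$
are written as words, without the sign $\ot$. We put
$x_\pm=\max(0,\pm x)$.

Section \ref{sec:SCA} defines the automaton and states the theorem, which
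is proved in Section \ref{sec:proof}. Sections \ref{sec:ex} and
\ref{sec:disc} contain examples and comments. The two appendices recall the
definitions of $R$ and $B_l$. The only results we take from the literature
are the construction of $B_l$ and the existence of $R$, both of which are
needed to state the theorem.

\section{Soliton cellular automata}\label{sec:SCA}

\subsection{States and time evolutions}

The sites are the integers, numbered increasingly \emph{from right to
left}. A \emph{state} $p$ puts a letter of $B_1$ on each site, almost all
letters being $1$. For a finite interval $W$, let $p_W$ be the word read on
$W$ from left to right.

Fix $r\ge1$. The time evolution $T_r$ is defined by the case $t=1$ of
\begin{equation}\label{eq:T}
T_r^t(p)=p'\quad\Longleftrightarrow\quad
U\ot p_W\simeq p'_W\ot U,\qquad U=u_r^{\ot t}.
\end{equation}
Here $W$ is any finite interval outside which both $p$ and $p'$ are $1$,
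and $\simeq$ moves the factors of $U$ to the right, one after another, by
means of $B_r\ot B_1\simeq B_1\ot B_r$. The relation does not depend on
$W$, since $U\ot1\simeq1\ot U$ and $\simeq$ is bijective. The case of
general $t$ follows from $t=1$ by taking $W$ large. It is known that
$T_r(p)$ exists for all $p$, but we shall not use this. Each identity
$T_r^t(p)=p'$ below is proved together with the existence of its left side.

\subsection{Solitons}

For $b\in B'_l$, let $w(b)$ be its word and $s(b)$ the length of that word
(Appendix \ref{app:B}). Write
\begin{equation}\label{eq:akappa}
l-s(b)=2a+\kappa,\qquad a\in\Z_{\ge0},\quad\kappa\in\{0,1\}.
\end{equation}
Then $a=\kappa=0$ for Type I and $\kappa=0$ for Type II. Let $w(b)^+$ be
obtained from $w(b)$ by the substitutions $i\mapsto i+1$ and
$\bar i\mapsto\overline{i+1}$, the letter $\circ$ being kept. The
\emph{soliton} of length $l$ attached to $b$ is \cite{HKT1}
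\[
\imath_l(b)=\phi^\kappa\,\bar1^a\,w(b)^+\,1^a\in B_1^{\ot l}.
\]
Its \emph{position} $\gamma$ in a state is the site of its first letter,
and its \emph{label} is
\begin{equation}\label{eq:label}
z^db\in\Aff(B'_l),\qquad d=\vs\gamma-\kappa.
\end{equation}
Let $\A_l$ be the set of these labels. It is all of $\Aff(B'_l)$ for Types
I and II. For Type III it is given by $d\equiv\kappa\pmod 2$, and $\ft{0}$
changes the parity of both $d$ and $\kappa$. Hence $\A_l\sqcup\{0\}$ is
always stable under the Kashiwara operators. As
$\gamma=\lceil d/\vs\rceil$, each operator changes the position by at most
$1$.

For $\xi\in\A_l$, let $P(\xi)$ be the state that consists of this soliton,
with $1$ on all other sites. For
$\xi=\xi_1\ot\xi_2\in\A_l\ot\A_k$ with positions $\gamma_1,\gamma_2$, put
$\gap(\xi)=\gamma_1-l-\gamma_2$. When $\gap(\xi)\ge0$, let $P(\xi)$ be the
state that consists of the two solitons; there are $\gap(\xi)$ sites
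between them. For a single soliton we set $\gap(\xi)=\infty$.

\subsection{Scattering of solitons}

Define the \emph{free motion} $\tau$ by
\[
\tau(z^db)=z^{d-\vs\min(r,l)}b\qquad(z^db\in\A_l).
\]
It moves a soliton $\min(r,l)$ sites to the right. On a tensor product we
let $\tau$ act on every factor. It commutes with the Kashiwara operators.
Let
\begin{align*}
R:\ \Aff(B'_l)\ot\Aff(B'_k)&\longrightarrow\Aff(B'_k)\ot\Aff(B'_l),\\
z^{d_1}b_1\ot z^{d_2}b_2&\longmapsto
z^{d_2+\delta}b'_2\ot z^{d_1-\delta}b'_1,\qquad\delta=H(b_1\ot b_2),
\end{align*}
be the combinatorial $R$ of $\geh_{n-1}$ (Appendix \ref{app:R}), normalized
for $l>k$ by $H(u_l\ot u_k)=2\vs k$.

\begin{theorem}[\cite{HKOTY}]\label{th:main}
Let $l>k$ and $r>k$, and let $\xi\in\A_l\ot\A_k$ satisfy $\gap(\xi)\ge k$.
Then $R\xi\in\A_k\ot\A_l$, and
\[
T_r^t\,P(\xi)=P(\tau^tR\xi)\qquad\text{for all sufficiently large }t.
\]
\end{theorem}

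In other words, once the free motion is subtracted, the outgoing solitons
have the labels $z^{d_2+\delta}b'_2$ and $z^{d_1-\delta}b'_1$. This is how
the theorem is phrased in \cite{HKOTY}, under the assumption
$\gap(\xi)\ge l$.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{Preliminaries}

For an element $y$ of a $\geh_n$-crystal, let
$F_iy=\ft{i}^{\,\vphi_i(y)}y$ be the bottom of its $i$-string. Put
\[
\Phi=F_2F_1\quad\text{for Type I},\qquad
\Phi=F_1\quad\text{for Types II and III}.
\]
We call $y$ \emph{admissible} if $\veps_1(y)=0$ and, for Type I, also
$\veps_2(F_1y)=0$. The map $\Phi$ commutes with isomorphisms of crystals.
It is injective on admissible elements, because the bottom of a string
determines its top. By \eqref{eq:F}, if $y$ and $y'$ are admissible, then
so is $y\ot y'$, and
\begin{equation}\label{eq:mult}
\Phi(y\ot y')=\Phi y\ot\Phi y'.
\end{equation}

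Fix $U=u_r^{\ot t}$. For words $w,w'$, write $w\to w'$ if
$U\ot w\simeq w'\ot U$.

\begin{lemma}\label{lem:sym}
Let $w_1,w'_1,w_2,w'_2$ be words with $w_1\to w'_1$, and let $X=\et{i}$ or
$\ft{i}$. Then $w_2\to w'_2$ in each of the following cases.
\begin{itemize}
\item[(1)] $i\ge2$, and $w_2=Xw_1$, $w'_2=Xw'_1$.
\item[(2)] $i=0$, the four words are admissible, and
$\Phi w_2=X\Phi w_1$, $\Phi w'_2=X\Phi w'_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Apply $X$ to $U\ot w_1\simeq w'_1\ot U$, and use
$\veps_i(U)=\vphi_i(U)=0$.

(2) The element $U$ is admissible, and every factor of $V=\Phi U$ has the
word $(h+1)^r$. Hence $\veps_0(V)=\vphi_0(V)=0$ by \eqref{eq:epsI} and
\eqref{eq:epsII}. Applying $\Phi$ to $U\ot w_1\simeq w'_1\ot U$ gives
$V\ot\Phi w_1\simeq\Phi w'_1\ot V$, and applying $X$ next gives
$V\ot\Phi w_2\simeq\Phi w'_2\ot V$. This reads
$\Phi(U\ot w_2)\simeq\Phi(w'_2\ot U)$, and $\Phi$ may be removed by
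injectivity.
\end{proof}

\subsection{\mathversion{bold}Action of $\ft{0}$ on a soliton}

We say that $\xi\in\A_l$ \emph{fits} in an interval $W$ if the soliton lies
in $W$ and has at least $l$ sites of $W$ to its left. We abbreviate
$P(\xi)_W$ to $\xi_W$.

\begin{lemma}\label{lem:key}
If $\xi\in\A_l$ fits in $W$, then $\xi_W$ is admissible and
\[
\veps_0(\Phi\xi_W)=\veps_0(\xi),\qquad\vphi_0(\Phi\xi_W)=\vphi_0(\xi).
\]
If $\xi'=\ft{0}\xi$ is nonzero and also fits in $W$, then
$\ft{0}\Phi\xi_W=\Phi\xi'_W$.
\end{lemma}

\begin{proof}
Let $1\le i\le h$ and $j=i+1$. The $i$-arrows of $B_1$ are $i\to j$ and
$\bar j\to\bar i$. Consider a word
\[
y=i^A\,w_1\,\bar i^{\,c}\,\bar j^{\,\bar x}\,w_2\,j^x\,i^C,
\qquad A\ge c+(x-\bar x)_+,
\]
where $w_1,w_2$ contain none of these four letters. Its $i$-signature is
$({+})^A({-})^c({+})^{\bar x}({-})^x({+})^C$. The minus signs cancel
against the last $\min(x,\bar x)$ letters $\bar j$ and the last
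$c+(x-\bar x)_+$ letters of $i^A$. Thus $\veps_i(y)=0$ and
\begin{equation}\label{eq:calc}
F_iy=j^{A-c-(x-\bar x)_+}\;i^{\,c+(x-\bar x)_+}\;w_1\;
\bar i^{\,c+(\bar x-x)_+}\;\bar j^{\,\min(x,\bar x)}\;w_2\;j^{x+C}.
\end{equation}

Let $\xi=z^db$ with $b=(x_1,\dots,\bar x_1)$, and let $A\ge l$ be the
number of sites of $W$ to the left of the soliton. Put $\veps=\veps_0(b)$,
$\vphi=\vphi_0(b)$ and $\mu=x_1-\bar x_1$. Apply \eqref{eq:calc} to $\xi_W$
with
\[
i=1,\qquad w_1=\phi^\kappa,\qquad c=a,\qquad(x,\bar x)=(x_1,\bar x_1).
\]
For Type I, apply it again to the result, with
\[
i=2,\qquad w_1=1^{\mu_+}\bar1^{\mu_-},\qquad c=\min(x_1,\bar x_1),\qquad
(x,\bar x)=(x_2,\bar x_2).
\]
By \eqref{eq:epsI} and \eqref{eq:epsII}, the leading block loses
$(\veps-\kappa)/\vs\le l$ letters in all, so the hypothesis on $A$ holds at
each step. Therefore $\xi_W$ is admissible, and
\begin{equation}\label{eq:image}
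\Phi\xi_W=(h+1)^{A-(\veps-\kappa)/\vs}\;K\;
(\overline{h+1})^{\min(x_h,\bar x_h)}\;w\;(h+1)\cdots(h+1).
\end{equation}
Here $w$ is the part of $w(b)^+$ that comes from $x_\circ$ and from the
$x_m,\bar x_m$ with $m>h$, and
\[
K=\begin{cases}
2^{\veps-\mu_+}\,1^{\mu_+}\,\bar1^{\mu_-}\,\bar2^{\vphi-\mu_-}
 &\text{for Type I},\\
1^{(\veps-\kappa)/\vs}\,\phi^\kappa\,\bar1^{(\vphi-\kappa)/\vs}
 &\text{for Types II and III}.
\end{cases}
\]

By \eqref{eq:zero}, only $K$ contributes to the $0$-signature of
\eqref{eq:image}, and this signature is $({-})^\veps({+})^\vphi$. This
proves the first assertion. The operator $\ft{0}$ acts on the first letter
of $K$ that is barred or equal to $\phi$. By \eqref{eq:zero} again, its
effect on $K$ is to replace $(\veps,\vphi)$ by $(\veps+1,\vphi-1)$,
together with $\mu$ by $\mu+1$ for Type I and $\kappa$ by $1-\kappa$ for
Type III. These are the parameters of $\ft{0}b$.

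It remains to see that the rest of \eqref{eq:image} is the same for $\xi$
and $\ft{0}\xi$. The operator $\ft{0}$ of $B'_l$ changes neither
$\min(x_h,\bar x_h)$ nor the coordinates that make up $w$. If $M$ is the
leftmost site of $W$, then $A=M-\gamma$, and \eqref{eq:label} gives
\[
A-(\veps-\kappa)/\vs=M-(d+\veps)/\vs.
\]
This is unchanged as well, since $\ft{0}$ lowers $d$ and raises $\veps$ by
$1$. The last block of \eqref{eq:image} is fixed by the length of $W$.
\end{proof}

\begin{proposition}\label{pr:inv}
Let $\xi$ and $\eta$ each be the label of one or two solitons, with lengths
at most $l$ and $\gap(\xi),\gap(\eta)\ge l+2$. Let $X=\et{i}$ or $\ft{i}$
with $0\le i\le n-1$, and assume that $X\xi$ and $X\eta$ are nonzero. Then
\[
T_r^t\,P(\xi)=P(\eta)\quad\Longrightarrow\quad T_r^t\,P(X\xi)=P(X\eta).
\]
\end{proposition}

\begin{proof}
We use \eqref{eq:T} with a large interval $W$. Let $i\ge1$. The letters
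$1,\bar1,\phi$ meet no $(i+1)$-arrow, and the substitution
$w(b)\mapsto w(b)^+$ turns the $i$-arrows into the $(i+1)$-arrows. Hence
the corresponding operator of color $i+1$ sends $P(\xi)_W$ to $P(X\xi)_W$,
and likewise for $\eta$. Now use {\sc Lemma} \ref{lem:sym} (1).

Let $i=0$. Cut $W$ into intervals, one for each soliton of $\xi$, so that
each soliton has at least $l+1$ sites of its interval to its left and at
least one to its right. Since $X$ moves a soliton by at most one site, the
factors of both $\xi$ and $X\xi$ fit in these intervals. By
{\sc Lemma} \ref{lem:key} and \eqref{eq:mult}, the words $P(\xi)_W$ and
$P(X\xi)_W$ are admissible, and $\Phi$ acts on them interval by interval.
The pieces of $\Phi P(\xi)_W$ have the same $\veps_0$ and $\vphi_0$ as the
factors of $\xi$, so $X$ acts on the same factor in both. Hence
{\sc Lemma} \ref{lem:key} gives
\[
X\,\Phi P(\xi)_W=\Phi P(X\xi)_W.
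\]
The same holds for $\eta$, with its own cut of $W$. Now use
{\sc Lemma} \ref{lem:sym} (2).
\end{proof}

\subsection{The box-ball case}

Assume $l>k$ and $r>k$, and put $v=\min(r,l)>k$. For
$\xi\in\A_l\ot\A_k$, consider the statement that $R\xi\in\A_k\ot\A_l$ and
\begin{equation}\label{eq:star}
T_r^{s+t}\,P(\tau^{-s}\xi)=P(\tau^tR\xi)
\qquad\text{for all sufficiently large $s$ and $t$}.
\end{equation}
We verify it for the solitons $\imath_m(u_m)=2^m$. This is the familiar
collision in the box-ball system with a carrier \cite{TS,TM}, and we
include the computation for completeness.

\begin{lemma}\label{lem:bbs}
\ \begin{itemize}
\item[(1)] For any $m\ge1$ and $\xi=z^du_m\in\A_m$, one has
$T_rP(\xi)=P(\tau\xi)$.
\item[(2)] Statement \eqref{eq:star} holds for
$\xi=z^{d_1}u_l\ot z^{d_2}u_k\in\A_l\ot\A_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\load{j}=(r-j,j,0,\dots,0)\in B_r$. Applying powers of $\ft{1}$ to
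$\load{0}\ot1\simeq1\ot\load{0}$, we get
\[
\load{j}\ot1\simeq2\ot\load{j-1}\quad(0<j\le r),\qquad
\load{r}\ot2\simeq2\ot\load{r}.
\]
The only elements of weight $r\epsilon_1+\epsilon_2$ are $\load{1}\ot1$,
$\load{0}\ot2$ on one side and $2\ot\load{0}$, $1\ot\load{1}$ on the other.
Hence $\load{0}\ot2\simeq1\ot\load{1}$, and powers of $\ft{1}$ give
\[
\load{j}\ot2\simeq1\ot\load{j+1}\quad(0\le j<r).
\]
So if $2$ is called a ball, a carrier of capacity $r$ picks up a ball
whenever it has room, and drops one on an empty site whenever it has one.
This proves (1).

For (2), use the coordinate $-\gamma$, which increases to the right.
Suppose that the balls fill $[q_1,q_2)\cup[q_3,q_4)$, and put
$\lambda_i=q_{i+1}-q_i>0$. The carrier picks up $m_1$ balls, drops $m_2$,
picks up $m_3$ and drops the remaining $m_4$, where
\[
m_1=\min(\lambda_1,r),\qquad m_2=\min(\lambda_2,m_1),\qquad
m_3=\min(\lambda_3,r-m_1+m_2).
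\]
Thus $T_r$ adds $m_i$ to $q_i$. For $x,y\in\Z$, define the state $Q(x,y)$
by the middle column below, where $D=y-x$. The rows agree where their
ranges overlap, and the last column follows from the formulas just given.
\[
\begin{array}{c|c|c}
 &(q_1,q_2,q_3,q_4)&(m_1,m_2,m_3)\\ \hline
D\ge l{+}k&(x,\,x{+}l,\,y,\,y{+}k)&(v,\,\min(v,D{-}l),\,k)
 \rule{0pt}{11pt}\\[2pt]
2k\le D\le l{+}k&(x,\,y{-}k,\,y,\,x{+}l{+}2k)
 &(\min(v,D{-}k),\,k,\,\max(k,v{+}2k{-}D))\\[2pt]
D\le2k&(y{-}2k,\,y{-}k,\,x{+}2k,\,x{+}l{+}2k)&(k,\,k,\,v)
\end{array}
\]
In every row there are $l+k$ balls, and
\begin{alignat*}{2}
q_1&=\min(x,\,y-2k),&\qquad q_1+m_1&=\min(x+v,\,y-k),\\
q_2&=\min(x+l,\,y-k),&q_2+m_2&=\min(x+v+l,\,y),\\
q_3&=\max(x+2k,\,y),&q_3+m_3&=\max(x+v+2k,\,y+k).
\end{alignat*}
Therefore $T_rQ(x,y)=Q(x+v,y+k)$.

Write $\xi=z^{-\vs x}u_l\ot z^{-\vs y}u_k$. By the normalization of $H$,
\[
R\xi=z^{-\vs(y-2k)}u_k\ot z^{-\vs(x+2k)}u_l\in\A_k\ot\A_l.
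\]
Since $v>k$, for large $s$ and $t$ the first row gives
$Q(x-vs,y-ks)=P(\tau^{-s}\xi)$, and the last row gives
$Q(x+vt,y+kt)=P(\tau^tR\xi)$. This is \eqref{eq:star}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of {\sc Theorem} \ref{th:main}]
The gaps of $\tau^{-s}\xi$ and $\tau^tR\xi$ tend to infinity with $s$ and
$t$, and the Kashiwara operators commute with $\tau$ and $R$. So by
{\sc Proposition} \ref{pr:inv}, if \eqref{eq:star} holds for $\xi$, it
holds for every nonzero $\et{i}\xi$ and $\ft{i}\xi$ $(0\le i\le n-1)$. As
$B'_l\ot B'_k$ is connected ({\sc Lemma} \ref{lem:conn}), every element of
$\A_l\ot\A_k$ is reached in finitely many such steps from one of the form
$z^{d_1}u_l\ot z^{d_2}u_k$. By {\sc Lemma} \ref{lem:bbs} (2), statement
\eqref{eq:star} therefore holds for all $\xi$.

It remains to show that $T_r^sP(\tau^{-s}\xi)=P(\xi)$ when
$\gap(\xi)\ge k$. The same argument, started from
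{\sc Lemma} \ref{lem:bbs} (1), gives $T_rP(\zeta)=P(\tau\zeta)$ for every
$\zeta\in\A_m$. By \eqref{eq:T} this means
\[
u_r\ot\imath_m(b)\,1^{\min(r,m)}\simeq1^{\min(r,m)}\,\imath_m(b)\ot u_r
\qquad(b\in B'_m).
\]
Using this for $m=l$ and then for $m=k$, we get $T_rP(\zeta)=P(\tau\zeta)$
for every $\zeta\in\A_l\ot\A_k$ with $\gap(\zeta)\ge v$. This applies to
$\zeta=\tau^{-s}\xi$ for all $s\ge1$, because
$\gap(\tau^{-s}\xi)\ge k+s(v-k)\ge v$.
\end{proof}

\section{Examples}\label{sec:ex}

The first two examples illustrate {\sc Lemma} \ref{lem:key}.

\begin{example}
Let $\geh=A^{(2)}_7$ (Type I) and $b=(3,0,0,1,0,1)\in B'_5$, so that
$\ft{0}b=(3,1,0,1,0,0)$. The soliton moves one site to the right.
\[
\begin{CD}
11111\bar2\bar42221 @>{F_1}>> 22211\bar2\bar42222 @>{F_2}>>
33211\bar2\bar43333\\
@. @. @VV{\ft{0}}V\\
111111\bar43222 @>{F_1}>> 222111\bar43222 @>{F_2}>> 332111\bar43333
\end{CD}
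\]
\end{example}

\begin{example}
Let $\geh=A^{(2)}_8$ (Type III) and $b=(1,0,0,1,0,0)\in B'_3$, so that
$\ft{0}b=(2,0,0,1,0,0)$. The exponent of $z$ goes from $2\gamma-1$ to
$2(\gamma-1)$.
\[
\begin{CD}
111\phi\bar421 @>{F_1}>> 221\phi\bar422\\
@. @VV{\ft{0}}V\\
1111\bar422 @>{F_1}>> 2211\bar422
\end{CD}
\]
\end{example}

The third example shows {\sc Lemma} \ref{lem:sym} (2) acting on a whole
collision.

\begin{example}
Let $\geh=C^{(1)}_3$, $l=r=2$ and $k=1$. The first column is a box-ball
collision, with time running downward. The last column is the collision
obtained from it.
\[
\begin{array}{cccc}
p&\Phi p&\et{0}^2\Phi p=\Phi p'&p'\\[3pt]
11221121111111&11222122222222&1\bar1222\bar122222222&1\bar1111\bar211111111\\
11112212111111&22112212222222&221\bar122\bar12222222&111\bar111\bar21111111\\
11111121221111&22221121222222&22221\bar12\bar1222222&11111\bar11\bar2111111\\
11111112112211&22222212112222&22222212\bar1\bar12222&11111112\bar2\bar21111\\
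11111111211122&22222221221122&2222222122\bar1\bar122&1111111121\bar2\bar211
\end{array}
\]
The solitons $\bar11$ and $\bar2$ turn into $2$ and $\bar2\bar2$, with
phase shift $1$. Accordingly, $\et{0}^2$ transforms
$z^mu_2\ot z^{m'}u_1\mapsto z^{m'+2}u_1\ot z^{m-2}u_2$ into
\[
z^{m+1}(0,0,0,0)\ot z^{m'+1}(0,0,0,1)\longmapsto
z^{m'+2}(1,0,0,0)\ot z^{m}(0,0,0,2).
\]
\end{example}

\section{Discussion}\label{sec:disc}

On an element with $\veps_i=0$, the map $F_i$ is the Weyl group operator
$S_i$ of \cite{K}. Our symmetry is thus $S_1S_2\ft{0}S_2S_1$ for Type I and
$S_1\ft{0}S_1$ otherwise. The corresponding root is
\[
\alpha_0+\alpha_1+\alpha_2,\qquad\alpha_0+2\alpha_1,\qquad
\alpha_0+\alpha_1
\]
for Types I, II and III, respectively. It is orthogonal to the weight of
the vacuum, and together with $\alpha_2,\dots,\alpha_n$ it forms a system
of simple roots of $\geh_{n-1}$. This explains why the affine algebra
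$\geh_{n-1}$, and not only its classical part, governs the scattering.

The proof evaluates the $R$ of $\geh_{n-1}$ only at $u_l\ot u_k$, and that
of $\geh_n$ only on the letters $1$ and $2$. It needs no list of highest
weight elements, no auxiliary crystal, no embedding of one series into
another, no rigged configurations, and not the Yang--Baxter equation. The
phase shift requires no separate argument, since the defining recursion of
$H$ says precisely that $R$ commutes with the Kashiwara operators.

\appendix

\section{\mathversion{bold}Crystals and the combinatorial $R$}\label{app:R}

We follow the conventions of \cite{KMN,HKOTY}. For an element $y$ of a
crystal, $\veps_i(y)$ and $\vphi_i(y)$ count how many times $\et{i}$ and
$\ft{i}$ can be applied to $y$. The \emph{$i$-signature} of
$y_1\ot\dots\ot y_N$ is formed by writing
$({-})^{\veps_i(y_m)}({+})^{\vphi_i(y_m)}$ for $m=1,\dots,N$ in turn. After
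adjacent pairs ${+}{-}$ have been cancelled repeatedly, the numbers of
minus and plus signs left are $\veps_i$ and $\vphi_i$ of the product. Then
$\et{i}$ acts on the factor with the rightmost remaining minus sign, and
$\ft{i}$ on the factor with the leftmost remaining plus sign. The result is
$0$ if there is no such sign. In particular, if $\veps_i(y')=0$, nothing
cancels in $y\ot y'$, and
\begin{equation}\label{eq:F}
\veps_i(y\ot y')=\veps_i(y),\qquad F_i(y\ot y')=F_iy\ot F_iy'.
\end{equation}

The affinization $\Aff(B)=\{z^db\mid d\in\Z,\ b\in B\}$ carries the
operators $\et{i}(z^db)=z^{d+\delta_{i0}}\et{i}b$ and
$\ft{i}(z^db)=z^{d-\delta_{i0}}\ft{i}b$. For the crystals of Appendix
\ref{app:B} there is an isomorphism $B_l\ot B_k\simeq B_k\ot B_l$, written
$b_1\ot b_2\simeq b'_2\ot b'_1$, and an integer valued \emph{energy
function} $H$ on $B_l\ot B_k$, such that the \emph{combinatorial $R$}
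\[
R(z^{d_1}b_1\ot z^{d_2}b_2)
=z^{d_2+H(b_1\ot b_2)}b'_2\ot z^{d_1-H(b_1\ot b_2)}b'_1
\]
commutes with all $\et{i}$ and $\ft{i}$. This condition fixes $H$ up to an
additive constant. The isomorphism preserves weights. Hence
$u_l\ot u_k\simeq u_k\ot u_l$, these being the only elements of weight
$(l+k)\epsilon_1$.

\section{\mathversion{bold}Crystal $B_l$}\label{app:B}

We recall the crystals of \cite{KKM} and, for $C^{(1)}_n$, of \cite{HKKOT}.
Their classical parts are those of \cite{KN}. The crystal $B'_l$ is given
by the same formulas with $n-1$ in place of $n$, also when $n$ has its
least value.

An element of $B_l$ is an array
$b=(x_1,\dots,x_n,x_\circ,\bar x_n,\dots,\bar x_1)$ of nonnegative
integers. Here $x_\circ\in\{0,1\}$ for $B^{(1)}_n$ and $D^{(2)}_{n+1}$;
otherwise $x_\circ$ is $0$ and is omitted. For $D^{(1)}_n$ one requires
$x_n\bar x_n=0$. The sum $s(b)$ of the entries satisfies $s(b)=l$ for
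Type I, $l-s(b)\in2\Z_{\ge0}$ for Type II, and $s(b)\le l$ for Type III.
The weight of $b$ is $\sum_i(x_i-\bar x_i)\epsilon_i$, and its word is
\[
w(b)=\bar1^{\bar x_1}\cdots\bar n^{\bar x_n}\,{\circ}^{x_\circ}\,
n^{x_n}\cdots1^{x_1}.
\]
The elements of $B_1$ are identified with the letters. For Type III there
is one more letter, $\phi=(0,\dots,0)$.

For $1\le i<n$, the $i$-arrows of $B_1$ are $i\to i+1$ and
$\overline{i+1}\to\bar i$. The $n$-arrows are $n\to\circ\to\bar n$ for
$B^{(1)}_n$ and $D^{(2)}_{n+1}$; $n-1\to\bar n$ and $n\to\overline{n-1}$
for $D^{(1)}_n$; and $n\to\bar n$ otherwise. For $i\ne0$, the operators
$\et{i},\ft{i}$ act on $b\in B_l$ as they do on $w(b)\in B_1^{\ot s(b)}$.

The operator $\ft{0}$ is as follows, the result being $0$ if it is not in
$B_l$. For Type I,
\[
\ft{0}b=\begin{cases}
(x_1,x_2+1,\dots,\bar x_2,\bar x_1-1)&\text{if }x_2\ge\bar x_2,\\
(x_1+1,x_2,\dots,\bar x_2-1,\bar x_1)&\text{if }x_2<\bar x_2,
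\end{cases}
\]
so that
\begin{equation}\label{eq:epsI}
\veps_0(b)=x_1+(x_2-\bar x_2)_+,\qquad
\vphi_0(b)=\bar x_1+(\bar x_2-x_2)_+.
\end{equation}
For Types II and III, $\ft{0}$ changes only $x_1$ and $\bar x_1$. It raises
$x_1-\bar x_1$ by $2/\vs$ and keeps $\min(x_1,\bar x_1)$. With $a$ and
$\kappa$ as in \eqref{eq:akappa}, this gives
\begin{equation}\label{eq:epsII}
\veps_0(b)=\vs\bigl(a+(x_1-\bar x_1)_+\bigr)+\kappa,\qquad
\vphi_0(b)=\vs\bigl(a+(\bar x_1-x_1)_+\bigr)+\kappa.
\end{equation}
In particular, the $0$-arrows of $B_1$ are
\begin{equation}\label{eq:zero}
\bar1\to2,\ \ \bar2\to1\ \ \text{(I)},\qquad
\bar1\to1\ \ \text{(II)},\qquad
\bar1\to\phi\to1\ \ \text{(III)}.
\end{equation}

The next fact is standard \cite{KMN,AK}. We give a direct proof, which also
covers the smallest ranks.

\begin{lemma}\label{lem:conn}
The crystals $B_k$ and $B_l\ot B_k$ are connected. So are $B'_k$ and
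$B'_l\ot B'_k$.
\end{lemma}

\begin{proof}
The argument is the same in both ranks. Write $[w]$ for the element with
word $w$. Any $c\in B_k$ can be sent to $u_k$ by operators $\ft{i}$ alone.
Indeed, those with $i\ne0$ lead to some $[\bar1^j]$. For Types II and III,
$F_0[\bar1^j]=u_k$. For Type I we have $j=k$ and $F_0[\bar1^k]=[2^k]$; the
$\ft{i}$ with $i\ge2$ lead on to $[\bar2^k]$, and $F_0[\bar2^k]=u_k$.

If $\ft{i}c\ne0$, some power of $\ft{i}$ sends $b\ot c$ to an element
$b'\ot\ft{i}c$. So every component of $B_l\ot B_k$ contains an element
$b\ot u_k$. The $\et{i}$ with $i\ne0$ act on its first factor and lead to
some $[1^j]\ot u_k$. For Type I this is $u_l\ot u_k$. Otherwise
\eqref{eq:F} shows that $F_1F_2\cdots F_n\cdots F_2F_1$ sends it to
$[\bar1^j]\ot[\bar1^k]$, which $F_0$ sends to $u_l\ot u_k$.
\end{proof}

\begin{thebibliography}{HKKOT}

\bibitem[AK]{AK}
T. Akasaka and M. Kashiwara,
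\emph{Finite-dimensional representations of quantum affine algebras},
Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 839--867.

\bibitem[FOY]{FOY}
K. Fukuda, M. Okado and Y. Yamada,
\emph{Energy functions in box ball systems},
Internat. J. Modern Phys. A \textbf{15} (2000), 1379--1392.

\bibitem[HKKOT]{HKKOT}
G. Hatayama, Y. Koga, A. Kuniba, M. Okado and T. Takagi,
\emph{Finite crystals and paths},
Adv. Stud. Pure Math. \textbf{28} (2000), 113--132.

\bibitem[HKOT1]{HKOT1}
G. Hatayama, A. Kuniba, M. Okado and T. Takagi,
\emph{Combinatorial $R$ matrices for a family of crystals: $C^{(1)}_n$ and
$A^{(2)}_{2n-1}$ cases},
Physical Combinatorics, Progr. Math. \textbf{191} (2000), 105--139.

\bibitem[HKOT2]{HKOT2}
G. Hatayama, A. Kuniba, M. Okado and T. Takagi,
\emph{Combinatorial $R$ matrices for a family of crystals: $B^{(1)}_n$,
$D^{(1)}_n$, $A^{(2)}_{2n}$ and $D^{(2)}_{n+1}$ cases},
J. Algebra \textbf{247} (2002), 577--615.

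\bibitem[HKOTY]{HKOTY}
G. Hatayama, A. Kuniba, M. Okado, T. Takagi and Y. Yamada,
\emph{Scattering rules in soliton cellular automata associated with crystal
bases}, Contemp. Math. \textbf{297} (2002), 151--182; arXiv:math/0007175.

\bibitem[HKT1]{HKT1}
G. Hatayama, A. Kuniba and T. Takagi,
\emph{Soliton cellular automata associated with crystal bases},
Nuclear Phys. B \textbf{577} (2000), 619--645.

\bibitem[HKT2]{HKT2}
G. Hatayama, A. Kuniba and T. Takagi,
\emph{Factorization of combinatorial $R$ matrices and associated cellular
automata}, J. Statist. Phys. \textbf{102} (2001), 843--863.

\bibitem[IMS]{IMS}
T. Imamura, M. Mucciconi and T. Sasamoto,
\emph{Skew RSK dynamics: Greene invariants, affine crystals and
applications to $q$-Whittaker polynomials}, arXiv:2106.11922.

\bibitem[IMSS]{IMSS}
T. Imamura, M. Mucciconi, T. Sasamoto and T. Scrimshaw,
\emph{Skew column RSK dynamics and the box-ball system}, arXiv:2606.17525.

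\bibitem[KKM]{KKM}
S.-J. Kang, M. Kashiwara and K. C. Misra,
\emph{Crystal bases of Verma modules for quantum affine Lie algebras},
Compositio Math. \textbf{92} (1994), 299--325.

\bibitem[KMN]{KMN}
S.-J. Kang, M. Kashiwara, K. C. Misra, T. Miwa, T. Nakashima and
A. Nakayashiki, \emph{Affine crystals and vertex models},
Internat. J. Modern Phys. A \textbf{7}, Suppl. 1A (1992), 449--484.

\bibitem[K]{K}
M. Kashiwara,
\emph{Crystal bases of modified quantized enveloping algebra},
Duke Math. J. \textbf{73} (1994), 383--413.

\bibitem[KN]{KN}
M. Kashiwara and T. Nakashima,
\emph{Crystal graphs for representations of the $q$-analogue of classical
Lie algebras}, J. Algebra \textbf{165} (1994), 295--345.

\bibitem[KTT]{KTT}
A. Kuniba, T. Takagi and A. Takenouchi,
\emph{Bethe ansatz and inverse scattering transform in a periodic box-ball
system}, arXiv:math/0602481.

\bibitem[LS]{LS}
X. Liu and T. Scrimshaw,
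\emph{A uniform approach to soliton cellular automata using rigged
configurations}, Ann. Henri Poincar\'e \textbf{20} (2019), 1175--1215;
arXiv:1706.02443.

\bibitem[TM]{TM}
D. Takahashi and J. Matsukidaira,
\emph{Box and ball system with a carrier and ultradiscrete modified KdV
equation}, J. Phys. A \textbf{30} (1997), L733--L739.

\bibitem[TS]{TS}
D. Takahashi and J. Satsuma,
\emph{A soliton cellular automaton},
J. Phys. Soc. Japan \textbf{59} (1990), 3514--3519.

\end{thebibliography}

\end{document}
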